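\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sT}{\mathsf T}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\der}{\partial}
\newcommand{\ox}{\otimes}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sym}{Sym}
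\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Affine KZ equations in characteristic $p$]
{All solutions of the affine KZ equations\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulo a prime $p$, the KZ equations have the $p$-hypergeometric solutions of Schechtman and Varchenko. Varchenko and Vologodsky determined all solutions in the simplest example. Belkale, Mukhin and Varchenko showed that further solutions occur in other examples and asked how to construct them.
We construct all solutions of Cherednik's affine KZ equations and of their parabolic versions, for every root system and all parameters in $\F_p$. This includes the $\mathfrak{gl}_N$ KZ equations for tensor products of symmetric powers, and so the $\mathfrak{sl}_2$ equations with arbitrary highest weights and weight subspaces, in every odd characteristic.
All solutions come from a single function of characteristic zero, Opdam's hypergeometric function with integer multiplicities. They are parametrized by homomorphisms out of an explicit module defined by residue conditions, and this module also gives the $p$-curvature. For principal series in an explicit range, the space of solutions is dual to the cohomology of a Hessenberg variety modulo Chern classes.
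\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Over the complex numbers, the Knizhnik--Zamolodchikov equations \cite{KZ} are solved by hypergeometric integrals. Schechtman and Varchenko \cite{SV} found that suitable Taylor coefficients of the integrands solve the same equations modulo a prime $p$. Varchenko and Vologodsky \cite{VV} asked whether these $p$-hypergeometric solutions generate all solutions. They determined all solutions of the simplest $\mathfrak{sl}_2$ system, whose integrals are one-dimensional. There the answer is positive as soon as one $p$-hypergeometric solution exists. Belkale, Mukhin and Varchenko \cite{BMV} then found $\mathfrak{sl}_2$ systems with additional solutions, and asked for an effective construction of them.

In this paper we construct all solutions for a class of KZ equations attached to arbitrary root systems. The class contains the systems of \cite{VV} and \cite{BMV}. We do not assume that $p$ is large compared to the number of points or to the weights.

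\subsection{Affine KZ equations}\label{ss:eq}

Let $(X,R,Y,R^\vee)$ be a reduced root datum with positive roots $R_+$, simple roots $\al_i$, simple reflections $s_i$, and Weyl group $W$. We assume that $X$ contains the half-sum of the positive roots of each $W$-orbit in $R$. This can be arranged by enlarging $X$. In odd characteristic that amounts to a separable covering of the torus and does not change the number of solutions.

Let $k$ be a field of characteristic $p$. Put $\ft=Y\ox k$ and $S=\Sym\ft=k[\ft^*]$. Fix a $W$-invariant function $c:R\to\F_p$. Let $m_\al$ be the integer with
\[
m_\al\equiv c_\al \pmod p,\qquad 1\le m_\al\le p,
\]
and put $m_i=m_{\al_i}$, $\rho=\frac12\sum_{\al>0}m_\al\al$. The graded Hecke algebra $H=kW\ox S$ is generated by $kW$ and $S$ with the relations
\begin{equation}\label{hecke}
s_i\,\xi-s_i(\xi)\,s_i=-m_i\pa{\al_i}{\xi},\qquad \xi\in Y.
\end{equation}
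We call a finite-dimensional $H$-module $M$ \emph{integral} if the eigenvalues of all $\xi\in Y$ on $M$ lie in $\F_p$.

Fix a set $J$ of simple roots, with root system $R_J$ and Weyl group $W_J$. Put
\[
\cW=W_J\backslash W,\qquad Y_J=\{\xi\in Y\mid \pa{\al}{\xi}=0\text{ for all }\al\in J\}.
\]
Let $T$ be the torus with cocharacter lattice $Y_J$. An element $\chi\in X$ defines a character $z^\chi$ of $T$. An element $\xi\in Y_J$ defines a vector field, $\der_\xi z^\chi=\pa{\chi}{\xi}z^\chi$. Let $K=k(T)$, and let $K_0\subset K$ be the field generated over $k$ by the functions $t^\chi=z^{p\chi}$. It is the common kernel of the $\der_\xi$.

The \emph{affine KZ equations} for a function $I\in K\ox M^{W_J}$ are
\begin{equation}\label{AKZ}
\der_\xi I=A_\xi I,\qquad
A_\xi=\xi+\pa{\rho}{\xi}-\sum_{\al\in R_+\setminus R_J}m_\al\pa{\al}{\xi}\,\frac{1-s_\al}{1-z^{-\al}},
\qquad \xi\in Y_J.
\end{equation}
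The elements $A_\xi\in K\ox H$ commute with $W_J$. For $J=\emptyset$ these are the equations of Cherednik \cite{Ch}; see also \cite{Ma}. The solutions form a $K_0$-vector space $\Sol(M)$. Denominators can be cleared by $p$-th powers, and formal solutions are obtained from regular ones by base change \cite[Section 3.2]{VV}.

Throughout the paper we make the following assumption.

\begin{itemize}
\item[(A)] \emph{The prime $p$ is odd. Distinct positive coroots are not proportional in $\ft$. The pointwise stabilizer of $Y_J\ox k$ in $W$ is $W_J$.}
\end{itemize}

For $GL_d$ this holds for every odd $p$ and every $J$. For any root datum it holds for all but finitely many $p$. If $J=\emptyset$, it holds for $p\ge5$. Indeed, $W$ acts faithfully modulo an odd prime, and $4-\pa{\al}{\beta^\vee}\pa{\beta}{\al^\vee}\in\{1,2,3,4\}$ for distinct positive roots $\al,\beta$.

\subsection{KZ equations for $\mathfrak{gl}_N$}\label{ss:gl}

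Let $d=d_1+\dots+d_n$. Take the root system of $GL_d$, with $X=\Z^d+\Z(\frac12,\dots,\frac12)$, $W=\fS_d$, and $W_J=\fS_{d_1}\times\dots\times\fS_{d_n}$. Every finite-dimensional $k\fS_d$-module $M$ becomes an integral $H$-module if the standard basis of $\ft$ acts by Jucys--Murphy elements,
\begin{equation}\label{JM}
\xi_a=c\Big(\sum_{b<a}s_{ab}-\frac{d-1}2\Big).
\end{equation}
Equations \eqref{AKZ} then read
\begin{equation}\label{KZ}
\frac{\der I}{\der z_i}=c\sum_{j\ne i}\frac{\Omega_{ij}-d_id_j}{z_i-z_j}\,I,\qquad i=1,\dots,n,
\end{equation}
where $\Omega_{ij}$ is the sum of the transpositions $s_{ab}$ with $a$ in the $i$-th block and $b$ in the $j$-th block.

For $M=(k^N)^{\ox d}$, the space $M^{W_J}$ is the tensor product of the spaces of symmetric tensors of degrees $d_1,\dots,d_n$, and $\Omega_{ij}$ is the Casimir tensor of $\mathfrak{gl}_N$. So \eqref{KZ} is the usual KZ system with $c=1/\kappa$. Weight subspaces and subspaces of singular vectors come from submodules of $M$. For $N=2$ we get the $\mathfrak{sl}_2$ equations for Weyl modules with arbitrary highest weights $d_i$. The system of \cite{VV} is the case where all $d_i=1$, $c=-h$, and $M$ is the reflection representation.

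\subsection{Solutions over $\C$}

Let $U\subset Y\ox\C$ be a small $W$-invariant ball about $0$. For $v\in U$ and $\la\in X\ox\C$ write $z^\la=e^{\pa{\la}{v}}$. The Dunkl--Cherednik operators
\[
D_\xi=\der_\xi-\pa{\rho}{\xi}+\sum_{\al>0}m_\al\pa{\al}{\xi}\,\frac{1}{1-z^{-\al}}\,(1-s_\al)
\]
commute and satisfy \eqref{hecke}.

\begin{thm}[{\cite[Theorem 3.15]{O1}}]\label{thm:opdam}
For nonnegative multiplicities $m_\al$ there is a unique holomorphic function $G_\la(v)$ on $(X\ox\C)\times U$ such that $G_\la(0)=1$ and $D_\xi G_\la=\pa{\la}{\xi}G_\la$ for all $\xi$.
\end{thm}

For integer multiplicities this function is elementary. On $U_J=U\cap(Y_J\ox\C)$ we have
\begin{equation}\label{psi}
C\,G_\la=\sum_{w\in\cW}\psi_w(\la,z)\,z^{w\la},
\end{equation}
where the $\psi_w$ are rational functions and $C\neq 0$ is a normalizing constant. The $\psi_w$ are computed by the finite formulas \eqref{shift} and \eqref{GF}. For example, if $R=\{\pm\al\}$, $m_\al=1$, $u=z^\al$, and $\ell=\pa{\la}{\al^\vee}$, then
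\[
G_\la=\frac{2}{\ell(\ell-1)(u^{1/2}-u^{-1/2})}
\Big[\Big(\ell-\frac u{u-1}\Big)u^{\ell/2}+\frac u{u-1}\,u^{-\ell/2}\Big].
\]
In Section \ref{ss:red} we choose $C$ so that the $\psi_w$ can be reduced modulo $p$. We denote the reductions by the same letters.

\subsection{Main results}

\subsubsection{The module $\cG$}\label{ss:G}

Let $x$ be the coordinate on $\ft^*$, and write $x_\xi=\pa{x}{\xi}$. For $\mu\in X$ and $\al>0$ put
\[
E_\al(\mu)=\{\nu\in\Z\mid -m_\al<\pa{\mu}{\al^\vee}-p\nu\le m_\al\}.
\]
This set has at most two elements. Let $\cG_\mu$ be the $K_0[[x]]$-module of families $g=(g_w)_{w\in\cW}$ of elements of $K_0[[x]][x_{\al^\vee}^{-1},\ \al>0]$ with the following properties along each hyperplane $x_{\al^\vee}=0$.
\begin{enumerate}
\item[(a)] Every $g_w$ has at most a simple pole.
\item[(b)] If $E_\al(\mu)=\emptyset$ or $w\al\in R_J$, then $g_w$ has no pole.
\item[(c)] If $E_\al(\mu)=\{\nu\}$, then $g_w+t^{\nu w\al}g_{ws_\al}$ has no pole.
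\end{enumerate}
Identify $\cG_\mu$ with $\cG_{\mu+p\chi}$ by $g_w\mapsto t^{w\chi}g_w$, and put
\[
\cG=\bigoplus_{\mu\in X/pX}\cG_\mu .
\]
Let $\sigma_i$ send a family $g$ attached to $\mu$ to the family $(\sigma_ig)_w(x)=g_{ws_i}(s_ix)$ attached to $s_i\mu$. We shall see that $\cG$ is an $H$-module, in which $\xi\in Y$ acts on $\cG_\mu$ as multiplication by $\pa{\mu+x}{\xi}$ and
\begin{equation}\label{DL}
s_i=\sigma_i+\frac{m_i}{\al_i^\vee}\,(\sigma_i-1).
\end{equation}
This action commutes with the operators
\[
(y_\xi\, g)_w=\pa{wx}{\xi}\,g_w,\qquad \xi\in Y_J.
\]

\subsubsection{Solutions and $p$-curvature}

We shall also see that the family
\[
\psi^\mu=\big(z^{w\mu}\,\psi_w(\mu+x,z)\big)_{w\in\cW}
\]
belongs to $K\ox_{K_0}\cG_\mu$. Put $\cN(M)=\Hom_{K_0\ox H}(\cG,K_0\ox M)$. Extend $\varphi\in\cN(M)$ by $K$-linearity and set
\begin{equation}\label{I}
I_\varphi=\sum_{\mu\in X/pX}\varphi(\psi^\mu).
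\end{equation}
The coordinates of $I_\varphi$ are finite combinations of Laurent coefficients of the hypergeometric function at the $\F_p$-points of its spectral parameter.

\begin{thm}\label{thm:main}
Let $M$ be an integral $H$-module.
\begin{enumerate}
\item[(i)] The map $\varphi\mapsto I_\varphi$ induces an isomorphism $K\ox_{K_0}\cN(M)\cong K\ox M^{W_J}$, and
\[
(\der_\xi-A_\xi)\,I_\varphi=-I_{\varphi\circ y_\xi}.
\]
\item[(ii)] The $p$-curvature operator $(\der_\xi-A_\xi)^p-(\der_\xi-A_\xi)$ sends $I_\varphi$ to $I_{\varphi\circ(y_\xi-y_\xi^p)}$.
\item[(iii)] The solutions of \eqref{AKZ} are exactly the functions $I_\varphi$ with $\varphi\circ y_\xi=0$ for all $\xi\in Y_J$. Thus
\[
\Sol(M)\ \cong\ \Hom_{K_0\ox H}\Big(\cG\Big/\sum_\xi y_\xi\,\cG,\ K_0\ox M\Big).
\]
\end{enumerate}
\end{thm}

In particular, \eqref{I} produces the additional solutions detected in \cite{BMV}.

\subsubsection{Young diagrams}\label{ss:young}

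In the setting of Section \ref{ss:gl}, let $p>d$ and $c\ne0$, so that $1\le m<p$. Let $M_\tau$ be the irreducible $\fS_d$-module attached to a Young diagram $\tau$. If $\tau$ has at most $N$ rows, then $M_\tau^{W_J}$ is the space of singular vectors of weight $\tau$ in $\bigotimes_i\Sym^{d_i}k^N$. In this case the Hecke algebra can be eliminated from the answer.

Let $\ct(b)$ be the content of a box $b$, that is, its column minus its row. An \emph{edge} is a triple $(b,b',\nu)$ of two distinct boxes and an integer, and we identify $(b,b',\nu)$ with $(b',b,-\nu)$. Let $\Gamma_\tau$ consist of
\begin{itemize}
\item the edges $(b,b',\nu)$ with $|m(\ct(b)-\ct(b'))-p\nu|<m$;
\item the edges $(b,b',0)$ with $\ct(b)=\ct(b')+1$ and $b$ in an earlier row than $b'$.
\end{itemize}

A \emph{filling} is a map $w$ from the boxes to $\{1,\dots,n\}$ that takes the value $i$ exactly $d_i$ times. Attach a variable $x_b$ to each box, and put $t_i=z_i^p$. For a set $\Gamma$ of edges, let $\cG(\Gamma)$ be the module of families $(g_w)$, indexed by fillings, of elements of $\prod_{\{b,b'\}}(x_b-x_{b'})^{-1}K_0[[x]]$ with the following properties along $x_b=x_{b'}$.
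\begin{itemize}
\item If $w(b)=w(b')$, or if no edge of $\Gamma$ joins $b$ and $b'$, then $g_w$ has no pole.
\item If exactly one edge $(b,b',\nu)$ joins them, then $g_w+(t_{w(b)}/t_{w(b')})^\nu g_{w\circ(b\,b')}$ has no pole.
\end{itemize}
The operator $y_i$ multiplies $g_w$ by $\sum_{w(b)=i}x_b$. For adjacent boxes $b,b'$ write $e=(b,b',0)$ and $x_e=x_b-x_{b'}$. The vertical edges $e$ belong to $\Gamma_\tau$ and the horizontal ones do not.

\begin{thm}\label{thm:young}
The space of solutions of \eqref{KZ} with values in $M_\tau^{W_J}$ is dual to the quotient $Q_\tau$ of $\cG(\Gamma_\tau)$ by the submodule
\begin{equation}\label{rel}
\sum_bx_b\,\cG(\Gamma_\tau)+\sum_iy_i\,\cG(\Gamma_\tau)
+\!\!\sum_{e\ \mathrm{horizontal}}\!\!x_e\,\cG(\Gamma_\tau\cup e)
+\!\!\sum_{e\ \mathrm{vertical}}\!\!\cG(\Gamma_\tau\setminus e).
\end{equation}
\end{thm}

\begin{cor}\label{cor:farey}
Cut $(0,1)$ into intervals by the fractions with denominator at most $d$. If $p$ is large in terms of $d$, the number of independent solutions depends only on $\tau$, on $d_1,\dots,d_n$, and on the interval that contains $m/p$.
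\end{cor}

\subsection{Geometric interpretation of the solutions}

Let $J=\emptyset$ and $m_\al=m<p$ for all $\al$. Let $\mu\in X$ satisfy
\begin{equation}\label{range}
0\le\pa{\mu}{\al^\vee}\le p-m\qquad\text{for all }\al>0.
\end{equation}
Consider the principal series module $M(\mu)=\Hom_S(H,k_\mu)$, of dimension $|W|$. Let $G^\vee\supset B^\vee$ be the complex reductive group with the dual root datum and its Borel subgroup. Put
\[
\Gamma=\{\al>0\mid\pa{\mu}{\al^\vee}\le m\},\qquad
\mathfrak h_\Gamma=\mathfrak b^\vee\oplus\bigoplus_{\al\in\Gamma}\mathfrak g^\vee_{-\al^\vee}.
\]
For a regular element $s$ of the Cartan subalgebra, the \emph{Hessenberg variety}
\[
\cX=\{gB^\vee\in G^\vee/B^\vee\mid \operatorname{Ad}(g^{-1})s\in\mathfrak h_\Gamma\}
\]
is smooth and projective \cite{DPS}. Let $\mathcal I\subset H^*(\cX,k)$ be the ideal generated by the first Chern classes of the line bundles attached to the characters of $B^\vee$.

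\begin{thm}\label{thm:hess}
We have $\Sol(M(\mu))\cong\Hom_k\big(H^*(\cX,k)/\mathcal I,\ K_0\big)$.
\end{thm}

For $GL_d$ and $\mu=0$, the variety $\cX$ is the flag variety, and there is exactly one independent solution. For $dm\le p$ and $\mu=m(d-1,\dots,1,0)$, it is the toric variety of the permutohedron. Its second Betti number is $2^d-d-1$, so there are at least $2^d-2d+1$ independent solutions.

\subsection{Earlier work and scope}

The closest earlier results are those of \cite{VV} and \cite{BMV}. The latter concern $\mathfrak{sl}_2$, $\kappa=\pm2$, and tensor powers of the two-dimensional module. Etingof and Varchenko \cite{EV} computed the eigenvalues of the $p$-curvature for a large class of KZ-type connections, and Tarasov and Varchenko \cite{TV} constructed eigenvectors. In our setting the $p$-curvature is nilpotent, so its eigenvalues do not determine the solutions.

Several ideas used below come from characteristic zero. The elementary form of the hypergeometric function at integer multiplicities comes from Opdam's shift operators \cite{He,O2,OP}. Characterizing such functions by conditions on hyperplanes in the spectral parameter is the method of Chalykh and Veselov \cite{CV,Cha}. Residue conditions like (a)--(c) describe the equivariant homology of affine Springer fibers \cite{GKM,Ki}, which is related to Cherednik algebras with integer parameters in \cite{BL}. What we add is that such a description holds for every $J$, survives reduction modulo $p$ even though the hyperplanes collide, and determines all solutions.

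We do not treat $c\notin\F_p$, or the KZ equations for general modules over a general simple Lie algebra. The number of solutions is obtained as the dimension of an explicit space, and not by a closed formula.

\subsection{Organization of the paper}

In Section \ref{sec:C} we bound the degrees and find the poles of the functions $\psi_w$ over $\C$. In Section \ref{sec:p} we reduce them modulo $p$ and identify the universal KZ connection by a determinant count. Theorem \ref{thm:main} is proved in Section \ref{sec:sol}. Theorems \ref{thm:young} and \ref{thm:hess} are derived from it in Sections \ref{sec:young} and \ref{sec:hess}.

\section{Hypergeometric function with integer multiplicities}\label{sec:C}

In this section we work in characteristic zero. Let $H_\Z=\Z W\ox\Sym Y$ be the ring with relations \eqref{hecke}, so that $H=H_\Z\ox k$. It acts on holomorphic functions on $U$, with $\xi$ acting by $D_\xi$. We write $\la_\al=\pa{\la}{\al^\vee}$.

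\subsection{Review of intertwiners and shift operators}

By \eqref{hecke}, the function $(\la_{\al_i}s_i+m_i)G_\la$ is an eigenfunction of the $D_\xi$ with eigenvalue $s_i\la$. Its value at $0$ is $\la_{\al_i}+m_i$. The uniqueness in Theorem \ref{thm:opdam} gives
\begin{equation}\label{int}
(\la_{\al_i}s_i+m_i)\,G_\la=(\la_{\al_i}+m_i)\,G_{s_i\la}.
\end{equation}

The Heckman--Opdam function is $F_\la=|W|^{-1}\sum_wwG_\la$. Averaging \eqref{int} over $W$ gives $F_{s_i\la}=F_\la$. Let $w_0$ be the longest element and let $\la$ be generic. By \eqref{int}, the function $G_{w_0\la}$ occurs in $wG_\la$ only for $w=w_0$, and there its coefficient is $\prod_{\al>0}(1+m_\al/\la_\al)$. By the symmetry in $\la$,
\[
|W|\,F_\la=\sum_{w\in W}\ \prod_{\al>0}\Big(1-\frac{m_\al}{(w\la)_\al}\Big)\,G_{w\la}.
\]
Hence, for any regular $\xi\in Y$,
\begin{equation}\label{GF}
G_\la=|W|\prod_{\al>0}\frac{\la_\al}{\la_\al-m_\al}\ \prod_{w\ne1}\frac{D_\xi-\pa{w\la}{\xi}}{\pa{\la-w\la}{\xi}}\ F_\la .
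\end{equation}

For a $W$-orbit $O\subset R$, let $1_O$ be its characteristic function, $O_+=O\cap R_+$, and $\delta_O=\prod_{\al\in O_+}(z^{\al/2}-z^{-\al/2})$. We use the following standard shift formula.

\begin{thm}[\cite{He,O2}]
For every $W$-invariant $m\ge0$ there is a constant $C'\ne0$ such that
\begin{equation}\label{shift}
\delta_O^{-1}\prod_{\al\in O_+}\big(D_{\al^\vee}(m)+m_\al\big)\,F_\la(m)
=C'\prod_{\al\in O_+}(\la_\al^2-m_\al^2)\ F_\la(m+1_O).
\end{equation}
\end{thm}

The starting point of this recursion is $F_\la(0)=|W|^{-1}\sum_wz^{w\la}$.

\subsection{Restriction to $T$}

Let $\cO$ be the $\Q$-algebra of functions on $T$ generated by the characters and by $(1-z^{-\al})^{-1}$, $\al\notin R_J$. Put
\[
r=\sum_{\al\in R_+\setminus R_J}m_\al .
\]
The degree of a rational function of $\la$ is the degree of its numerator minus that of its denominator.

\begin{pr}\label{pr:deg}
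There is a constant $C\ne0$ such that, for every $u\in W$,
\begin{equation}\label{exp}
C\,(uG_\la)\big|_{U_J}=\sum_{w\in\cW}f_{u,w}(\la,z)\,z^{w\la},
\end{equation}
where $f_{u,w}\in\cO\ox\Q(\la)$ has degree at most $-r$ in $\la$. The denominator of $f_{u,w}$ is a product of factors $\la_\al-j$ with $\al>0$, $j\in\Z$, and $-m_\al<j\le m_\al$.
\end{pr}

\begin{proof}
Let $\phi(\la,v)$ be holomorphic on $(X\ox\C)\times U$. Say that $\phi$ satisfies $(*_e)$ if, for every differential operator $P\in\Sym(Y\ox\Q)$ of order at most $a$,
\[
(P\phi)\big|_{U_J}=\sum_{w\in\cW}b_w\,z^{w\la}\qquad\text{with } b_w\in\cO[\la],\quad \deg b_w\le e+a.
\]

Suppose that $\phi$ satisfies $(*_e)$, and that $\phi/(1-z^{-\beta})$ is holomorphic for a root $\beta$. If $\beta\notin R_J$, the quotient satisfies $(*_e)$ by the Leibniz rule. If $\beta\in R_J$, the quotient satisfies $(*_{e+1})$. To see this, choose rational linear coordinates with $v_1=\pa{\beta}{v}$, so that $v_1=0$ on $U_J$. Write $\phi=v_1\phi'$. For an operator $P'$ in the other coordinates,
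\[
(a+1)\,\der_1^aP'\phi'=\der_1^{a+1}P'\phi\qquad\text{on } v_1=0.
\]
So $\phi'$ satisfies $(*_{e+1})$. The remaining factor $v_1/(1-e^{-v_1})$ is a power series in $v_1$ with rational coefficients, and multiplication by it preserves $(*_{e+1})$.

Say that $\phi$ has \emph{weight at most $e$} if $u\phi$ satisfies $(*_e)$ for all $u\in W$. The function $\sum_{w\in W}z^{w\la}$ has weight at most $0$. By the previous paragraph, $D_\xi$ raises the weight by at most $1$. So does multiplication by $\pa{\la}{\xi}$. Since $u\delta_O=\pm\delta_O$, division by $\delta_O$ raises the weight by at most $|O_+\cap R_J|$, provided the quotient is holomorphic.

Now apply \eqref{shift} repeatedly, from multiplicity $0$ up to $m$. We find that a nonzero constant multiple of
\[
\prod_{\al>0}\prod_{j=0}^{m_\al-1}(\la_\al^2-j^2)\cdot F_\la
\]
has weight at most
\[
\sum_{\al>0}m_\al+\sum_{\al\in R_+\cap R_J}m_\al=2\sum_{\al>0}m_\al-r.
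\]
The double product has degree $2\sum_{\al>0}m_\al$. In \eqref{GF} the numerators raise the weight by at most the total degree of the denominators. This gives \eqref{exp} with the degree bound.

The denominators obtained so far are the stated ones and the forms $\pa{\la}{\xi-w^{-1}\xi}$, $w\neq 1$. For generic $\la$ the functions $z^{w\la}$, $w\in\cW$, on $U_J$ are linearly independent over $\C(T)$. Hence $f_{u,w}$ does not depend on the choice of $\xi$. Suppose that one hyperplane occurs among these forms for every regular $\xi$. Then $1-w^{-1}$ has rank one for a corresponding $w$. So $w$ is a reflection and the hyperplane is $\la_\al=0$. This hyperplane is allowed, because $m_\al\ge1$.
\end{proof}

\subsection{Poles and residues}

\begin{lem}\label{lem:res}
Let $\al>0$ and $j\in\Z$. If $w\al\in R_J$, then $f_{u,w}$ is regular along the hyperplane $\la_\al=j$. Otherwise $f_{u,w}$ has at most a simple pole there, and
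\[
f_{u,w}+z^{-jw\al}f_{u,ws_\al}
\]
is regular there.
\end{lem}

\begin{proof}
We use that the sum \eqref{exp} is holomorphic in $\la$, and we omit the index $u$. Take a very general point $\la_0$ of the hyperplane and put $\la=\la_0+\epsilon\al$. Then $z^{w\la}=z^{w\la_0}e^{\epsilon\pa{w\al}{v}}$. Exponentials on $U_J$ whose exponents are distinct modulo the characters of $T$ are linearly independent over $\C(T)[v]$, and the coordinates of $v$ are algebraically independent over $\C(T)$. So, for each class of exponents $w\la_0$ modulo characters, the corresponding part of \eqref{exp} is regular at $\epsilon=0$.

Suppose that $w\la_0$ and $w'\la_0$ lie in one class. As $\la_0$ is very general, $\pa{w\la-w'\la}{\xi}$ is constant on the hyperplane for each $\xi\in Y_J$. That is, $w^{-1}\xi-w'^{-1}\xi$ is a multiple of $\al^\vee$. These two vectors have the same length for a $W$-invariant inner product, so they are equal or are exchanged by $s_\al$. Take $\xi$ with stabilizer $W_J$. We conclude that $w'=w$ or $w'=ws_\al$ in $\cW$.

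If $w\al\in R_J$, then $ws_\al=w$ in $\cW$. The class has one member, and $f_w$ is regular. Otherwise $L=\pa{w\al}{v}$ is a nonzero linear function on $U_J$, and
\[
f_w\,e^{\epsilon L}+z^{-jw\al}f_{ws_\al}\,e^{-\epsilon L}
\]
is regular at $\epsilon=0$. Let $q$ be the larger of the two pole orders, and assume $q\ge1$. Let $a$ and $b$ be the coefficients of $\epsilon^{-q}$ in $f_w$ and in $z^{-jw\al}f_{ws_\al}$. Then $a+b=0$. If $q\ge2$, the coefficient of $L\epsilon^{1-q}$ gives $a-b=0$, a contradiction. So $q=1$ and the residues cancel.
\end{proof}

\subsection{The map $\Theta$}

For $h\in H_\Z$, expand $C(hG_\la)|_{U_J}$ as in \eqref{exp}, and let $\Theta(h)$ be the family of coefficients. Thus $\Theta(1)=(\psi_w)$. Extend $\Theta$ linearly over functions of $z$. On families $f=(f_w)_{w\in\cW}$ define
\[
(\sigma_if)_w(\la)=f_{ws_i}(s_i\la),\qquad
(\nabla_\xi f)_w=\der_\xi f_w+\pa{w\la}{\xi}f_w\quad(\xi\in Y_J).
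\]
Then
\begin{align}
\Theta(h\xi)&=\pa{\la}{\xi}\,\Theta(h), &&\xi\in Y,\label{T1}\\
\la_{\al_i}\Theta(hs_i)&=\big((\la_{\al_i}+m_i)\sigma_i-m_i\big)\Theta(h),\label{T2}\\
\Theta(uh)&=\Theta(h), &&u\in W_J,\label{T3}\\
\nabla_\xi\Theta(h)&=\Theta(A_\xi h), &&\xi\in Y_J.\label{T4}
\end{align}
Formula \eqref{T1} is the eigenvalue equation, and \eqref{T2} follows by applying $h$ to \eqref{int}. Formula \eqref{T3} holds because $W_J$ fixes $U_J$ pointwise. Formula \eqref{T4} is the definition of $D_\xi$, applied to $hG_\la$. The roots of $R_J$ do not contribute to it, since they vanish on $\xi$.

\section{Study of $\Theta$ in characteristic $p$}\label{sec:p}

\subsection{Reduction modulo $p$}\label{ss:red}

For $w\in\cW$ put
\[
\Pi_w=\prod_{\al>0,\ w\al\notin R_J}\ \ \prod_{-m_\al<j\le m_\al}(\la_\al-j).
\]
This polynomial and its reduction modulo $p$ have degree $2r$. By Proposition \ref{pr:deg} and Lemma \ref{lem:res}, the function $\Pi_wf_{u,w}$ is a polynomial in $\cO[\la]$ of degree at most $r$.

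Multiply $C$ by a power of $p$ so that all these polynomials have coefficients in $\Z_{(p)}[z^\chi,(1-z^{-\al})^{-1}]$ and at least one of them is nonzero modulo $p$. Reducing modulo $p$, we get a nonzero $K$-linear map
\[
\Theta:V\to K(\la)^\cW,\qquad V=K\ox\Big(H\Big/\sum_{u\in W_J}(u-1)H\Big).
\]
It satisfies \eqref{T1}--\eqref{T4}, and the entries of $\Theta(u)$, $u\in W$, still have degree at most $-r$. From now on we work in characteristic $p$.

The space $V$ is a right $H$-module, free over $K\ox S=K[\la]$ with basis $\cW$. It has the connection $\nabla_\xi(f\ox h)=\der_\xi f\ox h+fA_\xi h$, which commutes with the action of $H$.

\subsection{The module $\cF$}

For $\al>0$ and $a\in\F_p$, let $L_\al(a)$ be the set of integers $j\equiv a$ with $-m_\al<j\le m_\al$. It has at most two elements. By (A), the hyperplanes $\la_\al=a$ are pairwise distinct.

Let $\cF\subset K(\la)^\cW$ be the $K[\la]$-module of families $f$ with the following two properties.
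\begin{itemize}
\item The poles of $f_w$ are simple. They lie on hyperplanes $\la_\al=a$ with $w\al\notin R_J$ and $L_\al(a)\ne\emptyset$.
\item If $L_\al(a)=\{j\}$, then $f_w+z^{-jw\al}f_{ws_\al}$ is regular along $\la_\al=a$.
\end{itemize}

\begin{lem}\label{lem:in}
We have $\Theta(V)\subset\cF$.
\end{lem}

\begin{proof}
It suffices to consider $f=\Theta(u)$, $u\in W$. Since $\Pi_wf_w$ is a polynomial, the poles lie on the allowed hyperplanes. Fix one of them, $\la_\al=a$, with $w\al\notin R_J$.

Let $j\in L_\al(a)$. By Lemma \ref{lem:res}, in characteristic zero the function $f_w+z^{-jw\al}f_{ws_\al}$ has a squarefree denominator, made of factors of $\Pi_w$ and $\Pi_{ws_\al}$ other than $\la_\al-j$. By Gauss's lemma its numerator is $p$-integral. So its reduction has a pole of order at most $|L_\al(a)|-1$ along $\la_\al=a$.

If $|L_\al(a)|=1$, this is the required condition, and $\Pi_w$ has a simple zero there. If $L_\al(a)=\{j,j-p\}$, then both
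\[
f_w+z^{-jw\al}f_{ws_\al}\qquad\text{and}\qquad f_w+t^{w\al}z^{-jw\al}f_{ws_\al}
\]
have at most simple poles. Since $w\al\notin R_J$, we have $t^{w\al}\ne1$ in $K$. Hence $f_w$ and $f_{ws_\al}$ have at most simple poles.
\end{proof}

\subsection{The determinant}

\begin{lem}\label{lem:span}
The image of $\Theta$ spans $K(\la)^\cW$ over $K(\la)$.
\end{lem}

\begin{proof}
Let $E$ be the span. It is nonzero by the choice of $C$. By \eqref{T4} it is stable under $\nabla_\xi$, and so under the $p$-curvature $\nabla_\xi^p-\nabla_\xi$. Since $\der_\xi^p=\der_\xi$, this operator multiplies the $w$-th coordinate by
\[
\pa{w\la}{\xi}^p-\pa{w\la}{\xi}.
\]
These polynomials, for $\xi\in Y_J$, determine the restriction of $w^{-1}$ to $Y_J\ox k$. By (A) they determine $w\in\cW$. Hence $E$ is a sum of coordinate lines. By \eqref{T2}, $E$ is stable under the operators $\sigma_i$, and these permute the coordinate lines transitively.
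\end{proof}

\begin{thm}\label{thm:iso}
The map $\Theta:V\to\cF$ is an isomorphism.
\end{thm}

\begin{proof}
Let $\Delta=\det(f_{u,w})_{u,w\in\cW}$. By Lemma \ref{lem:span} we have $\Delta\ne0$, so $\Theta$ is injective. Also $\deg\Delta\le-r|\cW|$.

The module $\cF$ contains $K[\la]^\cW$. At the generic point of the hyperplane $\la_\al=a$, each pair $\{w,ws_\al\}$ with $w\al\notin R_J$ contributes $|L_\al(a)|$ to the length of $\cF/K[\la]^\cW$. This length is therefore
\[
\ell_{\al,a}=\tfrac12\,|L_\al(a)|\cdot\#\{w\in\cW\mid w\al\notin R_J\}.
\]
At all other primes of height one the length is zero. Since $\sum_a|L_\al(a)|=2m_\al$, we get
\[
\sum_{\al,a}\ell_{\al,a}=\sum_{w\in\cW}\ \sum_{\al>0,\ w\al\notin R_J}m_\al=r|\cW|.
\]

Put $\Delta'=\Delta\prod_{\al,a}(\la_\al-a)^{\ell_{\al,a}}$. By Lemma \ref{lem:in}, the order of $\Delta'$ at a prime $\mathfrak p$ of height one is the length of $\cF_{\mathfrak p}/\Theta(V)_{\mathfrak p}$. So $\Delta'$ is a nonzero polynomial. Its degree is at most $0$, so it is a constant, and all these lengths vanish. Since $\Theta(V)$ is free over $K[\la]$,
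\[
\cF\subset\bigcap_{\mathfrak p}\cF_{\mathfrak p}=\bigcap_{\mathfrak p}\Theta(V)_{\mathfrak p}=\Theta(V).\qedhere
\]
\end{proof}

\section{All solutions of the affine KZ equations}\label{sec:sol}

In this section we prove Theorem \ref{thm:main}, together with the assertions about $\cG$ and $\psi^\mu$ that precede it.

\subsection{Sections as homomorphisms}

Relations \eqref{hecke} show that $H$ has an anti-involution $\iota$ that fixes all $s_i$ and all $\xi$. It also fixes $A_\xi$. We use $\iota$ to make $V\cong\cF$ a left $H$-module. By \eqref{T1} and \eqref{T2}, an element $\xi$ acts on $\cF$ as multiplication by $\pa{\la}{\xi}$, and $s_i$ acts by \eqref{DL}.

For $I\in K\ox M^{W_J}$ define $\Phi_I(\Theta(h))=\iota(h)I$. By Theorem \ref{thm:iso}, the map $I\mapsto\Phi_I$ is an isomorphism
\begin{equation}\label{hom}
K\ox M^{W_J}\cong\Hom_{K\ox H}(\cF,K\ox M).
\end{equation}
Its inverse is evaluation at $\psi=\Theta(1)$. By \eqref{T4},
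\[
\der_\xi\Phi_I(\Theta(h))-\Phi_I(\nabla_\xi\Theta(h))=\iota(h)\,(\der_\xi I-A_\xi I),\qquad h\in H.
\]
So \eqref{hom} carries $\der_\xi-A_\xi$ to the operator
\begin{equation}\label{conn}
\Phi\mapsto\der_\xi\circ\Phi-\Phi\circ\nabla_\xi .
\end{equation}

\subsection{Completion at the $\F_p$-points}

The algebra $S^W$ is central in $H$. Let $\mathfrak z\subset S^W$ be the ideal of the finite $W$-stable set $X/pX\subset\ft^*$. The zero set of $\mathfrak zS$ is $X/pX$. The $\mathfrak z$-adic completion $\widehat\cF$ is an $H$-module with a connection. It is the direct sum of the completions $\widehat\cF_\mu$ of $\cF$ at the points $\mu\in X/pX$.

\begin{lem}\label{lem:comp}
The substitution $g_w(x)=z^{w\mu}f_w(\mu+x)$ identifies $\widehat\cF_\mu$ with $K\ox_{K_0}\cG_\mu$. The subspace $\cG\subset\widehat\cF$ is stable under $H$, with the action described in Section \ref{ss:G}, and
\[
\nabla_\xi=\der_\xi\ox1+1\ox y_\xi .
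\]
\end{lem}

\begin{proof}
Completion is exact on finitely generated modules. So $\widehat\cF_\mu$ is defined by the conditions of $\cF$ on the hyperplanes through $\mu$. For $\al>0$ the relevant integers $j$ are $\pa{\mu}{\al^\vee}-p\nu$ with $\nu\in E_\al(\mu)$. Since $ws_\al\mu=w\mu-\pa{\mu}{\al^\vee}w\al$, we have
\[
f_w+z^{-jw\al}f_{ws_\al}=z^{-w\mu}\big(g_w+t^{\nu w\al}g_{ws_\al}\big).
\]
The conditions thus become (a)--(c). They are defined over $K_0$, and $K$ is finite over $K_0$. This proves the first statement.

Replacing $\mu$ by $\mu+p\chi$ multiplies $g_w$ by $t^{w\chi}$. The operator $\sigma_i$ on families $f$ becomes the operator $\sigma_i$ on families $g$. So $H$ acts by the stated formulas. These are defined over $K_0$, hence they preserve $\cG$. Finally,
\[
\big(\der_\xi+\pa{w\mu+wx}{\xi}\big)(z^{-w\mu}g_w)=z^{-w\mu}\big(\der_\xi+\pa{wx}{\xi}\big)g_w .\qedhere
\]
\end{proof}

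The image of $\psi$ in $\widehat\cF$ is $\sum_\mu\psi^\mu$. In particular, $\psi^\mu\in K\ox_{K_0}\cG_\mu$.

\subsection{Proof of Theorem \ref{thm:main}}

Since $M$ is integral, it is killed by a power of $\mathfrak z$. Hence
\[
\Hom_{K\ox H}(\cF,K\ox M)=\Hom_{K\ox H}(\widehat\cF,K\ox M)=K\ox_{K_0}\cN(M).
\]
Under \eqref{hom}, an element $\varphi\in\cN(M)$ corresponds to its value at $\psi$, which is $I_\varphi$. Write $y_\xi^*\varphi=\varphi\circ y_\xi$. By Lemma \ref{lem:comp}, the operator \eqref{conn} becomes
\begin{equation}\label{const}
\der_\xi\ox1-1\ox y^*_\xi .
\end{equation}
This proves (i). The two summands of \eqref{const} commute and $\der_\xi^p=\der_\xi$, which gives (ii).

The operator $y_\xi$ on $\cG_\mu$ is annihilated by the polynomial $\prod_w(Z-\pa{wx}{\xi})$. So $y_\xi^{|\cW|}\cG_\mu\subset(x)\cG_\mu$, where $(x)$ is the maximal ideal of $K_0[[x]]$. Every $\varphi\in\cN(M)$ kills $(x)^a\cG_\mu$ for large $a$. Therefore $y_\xi^*$ is nilpotent and $1-(y_\xi^*)^{p-1}$ is invertible.

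A solution is killed by the $p$-curvature $1\ox y_\xi^*\big(1-(y_\xi^*)^{p-1}\big)$, and so by $1\ox y_\xi^*$. By \eqref{const} it is then killed by every $\der_\xi\ox1$. So it lies in $\cN(M)$ and in the common kernel of the $y_\xi^*$. Conversely, such elements are solutions by (i). This proves (iii). \qed

\section{KZ equations for $\mathfrak{gl}_N$}\label{sec:young}

We use the notation of Section \ref{ss:young}. In particular, $p>d$ and $1\le m<p$.

\subsection{Seminormal form}

The module $M_\tau$ has a basis $v_\sT$ indexed by the standard tableaux $\sT$ of shape $\tau$; see \cite{R}. Write $\ct_\sT(a)$ for the content of the box containing $a$. The elements \eqref{JM} act on $v_\sT$ by the weight
\[
\mu_\sT=m\,\big(\ct_\sT(a)-\tfrac{d-1}2\big)_{a=1}^d\in X,
\]
and
\begin{equation}\label{semi}
s_iv_\sT=\frac1q\,v_\sT+\Big(1+\frac1q\Big)v_{s_i\sT},\qquad q=\ct_\sT(i+1)-\ct_\sT(i).
\end{equation}
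Here $v_{s_i\sT}=0$ if $s_i\sT$ is not standard. We have $0<|q|<d$. The tableau $s_i\sT$ is not standard exactly when $q=1$ (the two boxes are adjacent in a row) or $q=-1$ (they are adjacent in a column). Two contents differ by less than $d$, so the weights $\mu_\sT$ are distinct modulo $p$.

Any numbering of the boxes identifies $\cW$ with the set of fillings, and the coordinates of $x$ with the variables $x_b$. We use the numbering $\sT$ for the weight $\mu_\sT$, and the numbering $s_i\sT$ for $s_i\mu_\sT$. With these identifications $\sigma_i$ is the identity map on families.

\begin{lem}\label{lem:graph}
For every standard tableau $\sT$ we have $\cG_{\mu_\sT}=\cG(\Gamma_\tau)$. Suppose that $i$ and $i+1$ occupy adjacent boxes $b$ and $b'$, and let $e=(b,b',0)$. Then $\cG_{s_i\mu_\sT}$ equals $\cG(\Gamma_\tau\cup e)$ if $e$ is horizontal, and $\cG(\Gamma_\tau\setminus e)$ if $e$ is vertical.
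\end{lem}

\begin{proof}
Let a box $b_1$ precede a box $b_2$ in the numbering, and put $\gamma=\ct(b_1)-\ct(b_2)$. The corresponding set $E_\al$ is defined by $-m<m\gamma-p\nu\le m$. Since $|\gamma\mp1|\le d<p$, the equality $m\gamma-p\nu=\pm m$ holds only for $\gamma=\pm1$ and $\nu=0$.

So the numbering matters only for the edges $(b_1,b_2,0)$ between boxes on adjacent diagonals. Such an edge is present if and only if the box of larger content comes first. In a standard tableau this happens if and only if that box is in an earlier row. This proves the first statement. Passing to $s_i\sT$ reverses the order of $b$ and $b'$ and of no other pair, which proves the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:young}}

By Theorem \ref{thm:main}, we must describe the $K_0\ox H$-linear maps $\varphi:\cG\to K_0\ox M_\tau$ that vanish on all $y_i\cG$. Write $g^\mu$ for the component of $g\in\cG$ in $\cG_\mu$. The $K_0\ox S$-linear maps that vanish on all $y_i\cG$ are the maps
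\[
\varphi(g)=\sum_\sT\varphi_\sT(g^{\mu_\sT})\,v_\sT,
\]
where each $\varphi_\sT$ is a functional on $\cG(\Gamma_\tau)$ that vanishes on the first two sums in \eqref{rel}.

It remains to impose $\varphi(s_ig)=s_i\varphi(g)$. Fix $\sT$ and $i$, and let $b,b'$ be the boxes containing $i,i+1$. On $\cG_{\mu_\sT}$ the coroot $\al_i^\vee$ acts by $\ell=-mq+x_b-x_{b'}$, which is invertible. By \eqref{DL},
\[
(s_ig)^{\mu_\sT}=-\frac m\ell\,g^{\mu_\sT}+\frac{\ell+m}\ell\,g^{s_i\mu_\sT}.
\]
Compare the coefficients of $v_\sT$, using \eqref{semi}. The terms with $g^{\mu_\sT}$ agree, because $-m/\ell\equiv1/q$ modulo $(x)$. The remaining condition is
\begin{equation}\label{cond}
\varphi_\sT\Big(\frac{\ell+m}\ell\,g'\Big)=\Big(1-\frac1q\Big)\varphi_{s_i\sT}(g')\qquad\text{for all } g'\in\cG_{s_i\mu_\sT},
\end{equation}
where the right side is zero if $s_i\sT$ is not standard. By Lemma \ref{lem:graph} there are three cases.

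If $s_i\sT$ is standard, then $g'\in\cG(\Gamma_\tau)$ and $(\ell+m)/\ell\equiv1-1/q\ne0$ modulo $(x)$. So \eqref{cond} says that $\varphi_\sT=\varphi_{s_i\sT}$. Any two standard tableaux are connected by such steps. Hence all $\varphi_\sT$ equal one functional.

If $q=1$, then $\ell+m=x_e$. So \eqref{cond} says that this functional vanishes on $x_e\,\cG(\Gamma_\tau\cup e)$.

If $q=-1$, then $\ell+m\equiv2m$ is invertible. So \eqref{cond} says that it vanishes on $\cG(\Gamma_\tau\setminus e)$.

Any two adjacent boxes carry consecutive entries in some standard tableau. So all summands of \eqref{rel} occur, and the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:farey}}

The inequality $|m\gamma-p\nu|<m$ is equivalent to $(\gamma-1)\frac mp<\nu<(\gamma+1)\frac mp$, and $|\gamma\pm1|\le d$. So $\Gamma_\tau$ depends only on $\tau$ and the interval.

Each $\cG(\Gamma)$ is the completion of a graded module. A graded piece is the kernel of a matrix over $\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$ that does not depend on $p$. By Theorem \ref{thm:iso} and Lemma \ref{lem:comp}, the module $\cG(\Gamma_\tau)$ is free of rank $|\cW|$. The degrees of a homogeneous basis are at least $-\binom d2$. Their sum is at most $0$, since the module contains all families without poles. Hence $Q_\tau$ is concentrated in a range of degrees bounded in terms of $d$.

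Thus $\dim Q_\tau$ is determined by the ranks of finitely many matrices that do not depend on $p$. For large $p$ these ranks are the same as over $\Q(t_1,\dots,t_n)$. \qed

\begin{ex}
Let $n=d=3$ and $\tau=(2,1)$. If $m/p<1/3$, the only edge of $\Gamma_\tau$ is the vertical one. Modulo the first two sums in \eqref{rel}, the module has a basis of three families of degree $-1$, one for each pair of fillings that differ by exchanging the boxes of the first column. The third sum gives one relation among them, and the fourth gives none. So $\dim Q_\tau=2$. The other three intervals give the dimensions $1,1,2$. These are the numbers found in \cite{VV}.
\end{ex}

\section{Cohomology of Hessenberg varieties}\label{sec:hess}

In this section we prove Theorem \ref{thm:hess}. The module $M(\mu)$ is integral, since its weights are the $w\mu$. By Theorem \ref{thm:main} and Frobenius reciprocity, $\Sol(M(\mu))$ is the $K_0$-dual of
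\begin{equation}\label{prim}
\cG_\mu\Big/\Big(\sum_\xi x_\xi\,\cG_\mu+\sum_\xi y_\xi\,\cG_\mu\Big).
\end{equation}
By \eqref{range}, we have $E_\al(\mu)=\{0\}$ for $\al\in\Gamma$, and $E_\al(\mu)=\emptyset$ for the other positive roots. Multiply $g_w$ by $\operatorname{sgn}(w)\prod_{\al\in\Gamma}x_{\al^\vee}$. This identifies $\cG_\mu$ with the completion of $K_0\ox\mathcal R$, where
\[
\mathcal R=\{(g_w)\in\textstyle\bigoplus_{w\in W}k[x]\ \mid\ g_w\equiv g_{ws_\al}\bmod x_{\al^\vee}\ \text{ for }\al\in\Gamma\}.
\]

The maximal torus $T^\vee\subset B^\vee$ has character lattice $Y$ and acts on $\cX$. Its fixed points are indexed by $W$. Its invariant curves join $w$ to $ws_\al$, $\al\in\Gamma$, and have weights $\pm w\al^\vee$. The Bia\l ynicki-Birula cells pave $\cX$ by affine spaces; see \cite{DPS,AHMMS}. So $H^*_{T^\vee}(\cX,k)$ is free over $H^*_{T^\vee}(\mathrm{pt},k)=S$, and $H^*(\cX,k)$ is its quotient by the equivariant parameters.

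By (A), the weights at a fixed point are pairwise non-proportional modulo $p$. Therefore the Goresky--Kottwitz--MacPherson description holds with coefficients in $k$ \cite{HHH}:
\[
H^*_{T^\vee}(\cX,k)=\{(h_w)\in\textstyle\bigoplus_{w\in W}S\ \mid\ h_w\equiv h_{ws_\al}\bmod w\al^\vee\ \text{ for }\al\in\Gamma\}.
\]
The substitution $g_w=w^{-1}h_w$ identifies this ring with $\mathcal R$. The equivariant parameter $h_w=\xi$ becomes $y_\xi$. The equivariant Chern class $h_w=w\xi$ becomes $x_\xi$. Hence \eqref{prim} equals $K_0\ox H^*(\cX,k)/\mathcal I$, and Theorem \ref{thm:hess} is proved. \qed

\end{document}
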